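\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\Nbhd}{\boldsymbol{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\lPSP}{\ensuremath{\lambda\text{-}\mathrm{PSP}}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
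\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The $\lambda$-Perfect Set Property for representable sets]
{A short proof of the $\lambda$-Perfect Set Property \\ for representable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ be a singular strong limit cardinal of countable cofinality. We give a short, self-contained proof of the theorem of Dimonte and Motto Ros that TC-representable subsets of $\lambda$-Polish spaces have the $\lambda$-Perfect Set Property. No games are involved. The proof combines one Cantor-Bendixson derivative with the observation that a family of closed sets is constant almost everywhere with respect to a $\lambda^+$-complete ultrafilter.

The argument works in $\ZFC$, in $\ZF+\DC_\lambda$ (hence in $L(V_{\lambda+1})$), and, for representations with well-orderable support, in $\ZF+\AC_\lambda(\pre{\lambda}{2})$. We also show that some restriction of this kind is necessary: for arbitrary supports the statement is not provable in the last theory.
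\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perfect set theorems at singular cardinals}

Weakly homogeneously Souslin sets of reals have the Perfect Set Property \cite[Theorem 32.7]{Kanamori}. This is one of the routes by which large cardinals make definable sets regular. Woodin \cite{Woodin} introduced a counterpart of weak homogeneity for subsets of $V_{\lambda+1}$ under the axiom $\mathsf{I0}(\lambda)$. After partial results by Woodin and by Shi \cite{Shi}, Cramer \cite[Theorem 5.1]{Cramer} proved from this axiom a perfect set theorem for all subsets of $V_{\lambda+1}$ in $L(V_{\lambda+1})$. Dimonte, Poveda and Thei \cite{DPT} later forced such a configuration from weaker hypotheses.

Dimonte and Motto Ros \cite{DMR} isolated a version of Woodin's notion, called TC-representability, which makes sense in every $\lambda$-Polish space and does not mention elementary embeddings. The main result of their study of perfect sets \cite[Theorem 7.4.12]{DMR} says that TC-representable sets have the $\lambda$-Perfect Set Property. Their proof, the only one we know of, is game-theoretic. It applies closed quasideterminacy to a twice unfolded game and then transfers strategies, round by round, to a game which is unfolded only once. The conclusion is read off from the analysis of three perfect set games \cite[Theorems 7.3.3, 7.3.9 and 7.3.11]{DMR}. That analysis in turn rests on the perfect set theorem for $\lambda$-analytic sets and on the classification of the standard $\lambda$-Polish spaces up to homeomorphism.

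The purpose of this note is to give a direct proof which needs none of these tools.

\subsection{Setup and main results}

As in \cite{DMR}, the base theory is
\[
\ZF+\AC_\lambda(\pre{\lambda}{2}),
\]
and $\lambda$ is an uncountable cardinal of countable cofinality. The relevant definitions are recalled in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Assume that $2^{<\lambda}=\lambda$. Let $X$ be a $\lambda$-Polish space, and let $Z\subseteq X$ be TC-representable with support $K$. Suppose that
\begin{equation}\tag{$*$}\label{eq:choice}
\DC_\lambda \text{ holds, or } K \text{ is well-orderable.}
\end{equation}
Then either $Z$ is well-orderable and $|Z|\le\lambda$, or each of $C(\lambda)$ and $\pre{\lambda}{2}$ embeds into $Z$ as a closed-in-$X$ set. In particular, $Z$ has the \lPSP.
\end{theorem}

Condition \eqref{eq:choice} is automatic in $\ZFC$, and also in the model $L(V_{\lambda+1})$ of a $\ZFC$ universe \cite[Lemma 4.10]{Dimonte}. These are the two settings in which the theorem is applied in \cite[Chapter 8]{DMR}. The condition is not stated in \cite[Theorem 7.4.12]{DMR}, but the proof given there needs it too (Remark~\ref{rmk:gap}). In fact, no proof can simply dispense with it.

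\begin{theorem}\label{thm:counter}
If $\ZF$ is consistent, then it has a model with a cardinal $\lambda$ and a set $Z\subseteq B(\lambda)$ such that:
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
\item $2^{<\lambda}=\lambda>\cf(\lambda)=\omega$ and $\pre{\lambda}{2}$ is well-orderable, so that $\AC_\lambda(\pre{\lambda}{2})$ holds;
\item $Z$ is TC-representable and $|Z|>\lambda$;
\item neither $C(\lambda)$ nor $\pre{\lambda}{2}$ admits a continuous injection into $Z$.
\end{enumerate}
\end{theorem}

The paper is organized as follows.

\medskip\noindent
\textbf{Section~\ref{sec:notation}} contains the definitions and two elementary lemmas on closed subsets of $X$.

\medskip\noindent
\textbf{Section~\ref{sec:PSP}} contains the proof of Theorem~\ref{thm:main}. The representation gives a tree whose branches are mapped continuously onto $Z$. A derivative on this tree yields either the desired embeddings, or a covering of $Z$ by small closed sets attached to the nodes. There may be far more than $\lambda$ nodes, but the ultrafilters show that $\lambda$ of these sets already cover $Z$.

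The derivative is the one from Mansfield's proof of the Mansfield-Solovay theorem (\cite{Mansfield}, see also \cite[Theorem 21.1]{Miller}), with small sets in place of singletons. Dimonte, Iannella and L\"ucke \cite{DIL} have used Mansfield's argument at singular cardinals, and the use of spaced sets to obtain closed ranges is as in \cite[Theorem 7.1.1]{DMR}. Removing a dependence on auxiliary coordinates by passing to sets of measure one goes back to Martin's proof of analytic determinacy. The point of this note is to apply that device to the closed sets produced by the derivative, rather than to the moves of a strategy.

\medskip\noindent
\textbf{Section~\ref{sec:choice}} proves Theorem~\ref{thm:counter} by means of a permutation model. It plays no role in the proof of Theorem~\ref{thm:main}.

\section{Notation and terminology}\label{sec:notation}

In this section and the next one we assume $2^{<\lambda}=\lambda$. Since $\lambda$ is singular, $2^\nu$ and $\nu^\omega$ are then well-ordered cardinals below $\lambda$ for every $\nu<\lambda$. We fix a strictly increasing sequence $(\lambda_k)_{k\in\omega}$ of infinite cardinals with supremum $\lambda$.

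The axiom $\AC_\lambda(Y)$ provides choice functions for $\lambda$-sequences of nonempty subsets of $Y$. Of the axiom $\DC_\lambda$ we use only two standard consequences: $\AC_\lambda(Y)$ for all $Y$, and the usual principle $\DC$ of dependent choices \cite[Chapter 8]{Jech}.

\subsection{Spaces and small sets}

Countable products of discrete sets carry the product topology, with basic open sets $\Nbhd_p=\{w\mid p\subseteq w\}$ for finite sequences $p$. This applies in particular to $B(\lambda)=\pre{\omega}{\lambda}$ and $C(\lambda)=\prod_{k\in\omega}\lambda_k$. The space $\pre{\lambda}{2}$ carries the bounded topology. Cutting its elements at the ordinals $\lambda_k$ identifies it with a product $\prod_{k\in\omega}\nu_k$ of discrete cardinals $\nu_k\le 2^{\lambda_k}<\lambda$.

A space $X$ is \textbf{$\lambda$-Polish} if it is completely metrizable and has weight at most $\lambda$. A set $Z\subseteq X$ has the \textbf{$\lambda$-Perfect Set Property} (\lPSP) if $|Z|\le\lambda$ or $\pre{\lambda}{2}$ embeds into $Z$ as a closed-in-$X$ set.

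Fix such an $X$, a compatible metric $d$, and a basis $(O_\alpha)_{\alpha<\lambda}$. A closed set $A\subseteq X$ is determined by $\{\alpha<\lambda\mid O_\alpha\cap A\neq\emptyset\}$. Applying this to singletons, we see that $X$ and $\pre{\lambda}{X}$ inject into $\pre{\lambda}{2}$. So $\AC_\lambda(X)$ and $\AC_\lambda(\pre{\lambda}{X})$ hold, and we can choose points and enumerations to get the following.

\begin{fact}\label{fct:choice}
Every subset of $X$ has a well-orderable dense subset. The union of a $\lambda$-sequence of subsets of $X$, each of size at most $\lambda$, has size at most $\lambda$.
\end{fact}

A closed subset of $X$ is \textbf{small} if it is well-orderable and has size less than $\lambda$. A set is \textbf{$r$-spaced} if its points have pairwise distance at least $r$. The first lemma is standard (compare \cite[Lemma 2.4.1]{DMR}).

\begin{lemma}\label{lem:spaced}
Let $D\subseteq X$ be a well-ordered set such that $\cl(D)$ is not small, and let $\nu<\lambda$ be a cardinal. Then there are $r>0$ and an $r$-spaced set $\{a_i\mid i<\nu\}$ of distinct points of $D$. Both can be defined from $\nu$ and the well-order.
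\end{lemma}

\begin{proof}
For each $n$, run through $D$ and keep a point whenever it has distance at least $2^{-n}$ from all points kept before. This gives a $2^{-n}$-spaced set $D_n$, and every $a\in\cl(D)$ is within $2^{1-n}$ of some point of $D_n$. Let $g_a(n)$ be the position in $D_n$ of the first such point. The map $a\mapsto g_a$ is injective. If every $D_n$ had order type less than $\nu$, it would follow that $|\cl(D)|\le\nu^\omega<\lambda$. So we can take the first $\nu$ points of the first $D_n$ of order type at least $\nu$.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $\U$ be a $\lambda^+$-complete ultrafilter on a set $I$, and let $(A_u)_{u\in I}$ be closed subsets of $X$. Then there is a unique $A$ such that $\{u\in I\mid A_u=A\}\in\U$.
\end{lemma}

\begin{proof}
For $\alpha<\lambda$, let $I_\alpha$ be whichever of $\{u\mid O_\alpha\cap A_u\ne\emptyset\}$ and its complement belongs to $\U$. Then $A_u$ is constant on $\bigcap_{\alpha<\lambda}I_\alpha\in\U$.
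\end{proof}

\subsection{Representations}

A \textbf{tower} on a set $K$ is a sequence $(\U_k)_{k\in\omega}$ of ultrafilters, with $\U_k$ on $\pre{k}{K}$, such that $\U_\ell$ is the image of $\U_k$ under $u\mapsto u\res\ell$ whenever $\ell<k$. It is \textbf{well-founded} if for every sequence of sets $H_k\in\U_k$ there is $z\in\pre{\omega}{K}$ with $z\res k\in H_k$ for all $k$.

\begin{defin}[{\cite[Definitions 7.4.4 and 7.4.9]{DMR}}]\label{def:TC}
A set $Z\subseteq X$ is \textbf{TC-representable} with \textbf{support} $K$ if there are a continuous surjection $f\colon B(\lambda)\to X$, ultrafilters $\U_{s,t}$ on $\pre{k}{K}$, and sets $F_{s,t}\in\U_{s,t}$ (for $k\in\omega$ and $s,t\in\pre{k}{\lambda}$) such that:
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item\label{TC-a} for all $x,y\in B(\lambda)$, the sequence $T_{x,y}=(\U_{x\res k,y\res k})_{k\in\omega}$ is a tower whose $k$-th term is $\lambda_k^+$-complete;
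\item\label{TC-b} $f(x)\in Z$ if and only if $T_{x,y}$ is well-founded for some $y\in B(\lambda)$;
\item\label{TC-c} $T_{x,y}$ is well-founded if and only if there is $z\in\pre{\omega}{K}$ with $z\res k\in F_{x\res k,y\res k}$ for all $k$.
\end{enumerate}
\end{defin}

In \cite{DMR} it is further required that $f$ be induced by a tree-basis of $X$, and that $F_{s,t}$ depend only on $\U_{s,t}$. We need neither requirement for Theorem~\ref{thm:main}, and the example in Section~\ref{sec:choice} satisfies both.

By \ref{TC-a}, each $\U_{s,t}$ is the image of a $\lambda_k^+$-complete ultrafilter for all large $k$, so it is $\lambda_k^+$-complete for all $k$. An intersection of $\lambda$ sets is a countable intersection of intersections of lengths $\lambda_k$. Hence \emph{each $\U_{s,t}$ is $\lambda^+$-complete}.

\section{\texorpdfstring{$\lambda$}{lambda}-Perfect Set Property}\label{sec:PSP}

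\subsection{A dichotomy for continuous images of closed sets}

\begin{proposition}\label{prop:dichotomy}
Let $E$ be a set, $W\subseteq\pre{\omega}{E}$ be closed, and $h\colon W\to X$ be continuous. Suppose that $\DC_\lambda$ holds or that $E$ is well-orderable. Then at least one of the following holds.
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
\item\label{alt:cover} There is a family $(A_p)_{p\in\pre{<\omega}{E}}$ of small closed sets such that $h(w)\in\bigcup_{k\in\omega}A_{w\res k}$ for every $w\in W$.
\item\label{alt:embed} For every sequence $(\nu_n)_{n\in\omega}$ of nonzero cardinals below $\lambda$, the space $\prod_{n\in\omega}\nu_n$ embeds into $h(W)$ as a closed-in-$X$ set.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W_0=W$, take intersections at limit stages, and let
\[
W_{\alpha+1}=W_\alpha\setminus\bigcup\{\Nbhd_p\mid \cl(h(W_\alpha\cap\Nbhd_p))\text{ is small}\}.
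\]
This decreasing sequence stabilizes at a closed set $P\subseteq W$.

\smallskip\noindent
\emph{Case 1: $P=\emptyset$.} For each $p$, let $\alpha_p$ be the least $\alpha$ such that $\cl(h(W_\alpha\cap\Nbhd_p))$ is small, and let $A_p$ be that small set. Given $w\in W$, let $\alpha$ be such that $w\in W_\alpha\setminus W_{\alpha+1}$. Then $\alpha_p\le\alpha$ for some $p\subseteq w$. So $w\in W_{\alpha_p}\cap\Nbhd_p$, and therefore $h(w)\in A_p$. This proves \ref{alt:cover}.

\smallskip\noindent
\emph{Case 2: $P\neq\emptyset$.} Write $Y_p=h(P\cap\Nbhd_p)$, and call $p$ \emph{good} if $Y_p\neq\emptyset$. Since $P$ is a fixed point of the derivative, $\cl(Y_p)$ is not small when $p$ is good.

\begin{claim}
If $p$ is good and $\nu<\lambda$, then there are $r>0$ and good sequences $q_i\supsetneq p$, for $i<\nu$, such that the sets $Y_{q_i}$ have pairwise distance at least $r$.
\end{claim}

\begin{proof}[Proof of the claim]
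Apply Lemma~\ref{lem:spaced} to a well-ordered dense subset $D$ of $Y_p$. We get $r>0$ and distinct points $a_i\in Y_p$, for $i<\nu$, which form a $3r$-spaced set. Each $a_i$ is $h(w)$ for some $w\in P\cap\Nbhd_p$. By continuity, every long enough initial segment $q$ of $w$ is such that $Y_q$ lies in the ball of radius $r$ around $a_i$. Let $q_i\supsetneq p$ be a good sequence with this property.
\end{proof}

Let $p_\emptyset=\emptyset$. For $\sigma\in\prod_{m<n}\nu_m$, apply the claim to $p_\sigma$ and $\nu_n$ to obtain $r_\sigma>0$ and the sequences $p_{\sigma\cat i}$, for $i<\nu_n$. Each level of this recursion involves fewer than $\lambda$ choices, so it can be carried out under $\DC_\lambda$. If $E$ is well-ordered, no choice is needed. In that case let $D$ consist of the $h$-images of the leftmost elements of the closed sets $P\cap\Nbhd_q$, for good $q\supseteq p$, and take each $q_i$ least in a fixed well-order of $\pre{<\omega}{E}$.

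For $c\in\prod_n\nu_n$, the sequence $w_c=\bigcup_n p_{c\res n}$ belongs to $P$, because $P$ is closed. The map $e(c)=h(w_c)$ is continuous and satisfies $e(\Nbhd_\sigma)\subseteq Y_{p_\sigma}$. Hence
\begin{equation}\label{eq:apart}
\text{the sets $e(\Nbhd_{\sigma\cat i})$, $i<\nu_{\lh(\sigma)}$, have pairwise distance at least $r_\sigma$.}
\end{equation}
In particular, $e$ is injective.

It remains to check that $e$ maps closed sets to closed subsets of $X$. Let $Q\subseteq\prod_n\nu_n$ be closed and $a\in\cl(e(Q))$. If $a\in\cl(e(Q\cap\Nbhd_\sigma))$, then by \eqref{eq:apart} there is exactly one $i$ with $a\in\cl(e(Q\cap\Nbhd_{\sigma\cat i}))$. So there is $c$ such that $a\in\cl(e(Q\cap\Nbhd_{c\res n}))$ for all $n$. Then $c\in Q$ because $Q$ is closed, and $e(c)=a$ by continuity. This proves \ref{alt:embed}.
\end{proof}

\begin{remark}
For $E=\lambda$, alternative \ref{alt:cover} gives $|h(W)|\le\lambda$ at once. Thus the \lPSP{} for $\lambda$-analytic sets \cite[Corollary 7.1.2]{DMR} is a special case of Proposition~\ref{prop:dichotomy}.
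\end{remark}

\subsection{Representable sets and \texorpdfstring{\lPSP}{lambda-PSP}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$, $\U_{s,t}$ and $F_{s,t}$ be as in Definition~\ref{def:TC}. Set $E=\lambda\times\lambda\times K$, and identify sequences of triples with triples of sequences. Let
\[
W=\{(x,y,z)\in\pre{\omega}{E}\mid z\res k\in F_{x\res k,y\res k}\text{ for all }k\},
\qquad h(x,y,z)=f(x).
\]
Then $W$ is closed, $h$ is continuous, and $h(W)\subseteq Z$ by \ref{TC-b} and \ref{TC-c}. By \eqref{eq:choice}, Proposition~\ref{prop:dichotomy} applies. In alternative \ref{alt:embed}, both $C(\lambda)$ and $\pre{\lambda}{2}$ embed into $Z$ as closed-in-$X$ sets, and we are done.

So suppose that there are small closed sets $A_{s,t,u}$ as in alternative \ref{alt:cover}. By Lemma~\ref{lem:constant}, for all $s,t\in\pre{k}{\lambda}$ there is a unique small closed set $A_{s,t}$ such that
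\[
H_{s,t}=\{u\in F_{s,t}\mid A_{s,t,u}=A_{s,t}\}\in\U_{s,t}.
\]
Let $a\in Z$. By \ref{TC-b} there are $x,y$ such that $f(x)=a$ and $T_{x,y}$ is well-founded. Hence there is $z\in\pre{\omega}{K}$ with $z\res k\in H_{x\res k,y\res k}$ for all $k$. Then $(x,y,z)\in W$, so for some $k$
\[
a\in A_{x\res k,y\res k,z\res k}=A_{x\res k,y\res k}.
\]
Thus the $\lambda$ small sets $A_{s,t}$ cover $Z$, and $|Z|\le\lambda$ by Fact~\ref{fct:choice}.
\end{proof}

\section{More on choice}\label{sec:choice}

Condition \eqref{eq:choice} was used only in Case 2 of Proposition~\ref{prop:dichotomy}.

\begin{remark}\label{rmk:gap}
The corresponding step in \cite{DMR} turns a winning quasistrategy for the first player in the twice unfolded game into one for the original game, by erasing the auxiliary moves. However, it may happen that every finite part of a play can be supplied with auxiliary moves from $K$, while the whole play cannot. One should first thin out the quasistrategy to a strategy, which is possible under \eqref{eq:choice}.
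\end{remark}

We now show that without \eqref{eq:choice} an arbitrary subset of $B(\lambda)$ can be made TC-representable. We use permutation models of set theory with atoms \cite[Chapter 4]{Jech} and the following transfer theorem, in which $\pow^\gamma$ is the cumulative $\gamma$-th iterate of the power set operation.

\begin{theorem}[Jech-Sochor, see {\cite[Theorem 6.1]{Jech}}]\label{thm:JS}
Let $\mathcal{M}$ be a permutation submodel of a model of $\ZFA+\AC$ with set of atoms $K$, and let $\gamma$ be an ordinal. Then there are a symmetric extension $\mathcal{M}'\models\ZF$ of the class of pure sets and a set $K'\in\mathcal{M}'$ such that $\pow^\gamma(K)^{\mathcal{M}}$ and $\pow^\gamma(K')^{\mathcal{M}'}$ are $\in$-isomorphic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Start in $\ZFA+\AC$ with $\lambda=\beth_\omega$ and a set $K$ of $\lambda$ atoms. There are at most $2^\lambda$ continuous injections from $C(\lambda)$ or $\pre{\lambda}{2}$ into $B(\lambda)$, and each has range of size $\lambda^\omega=2^\lambda$. Bernstein's construction therefore gives a set $Z\subseteq B(\lambda)$ of size $2^\lambda$ which contains none of these ranges.

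Partition $K$ into countably infinite sets $K_s$, for nonempty $s\in\pre{<\omega}{\lambda}$. Let $G$ be the group of all permutations of $K$ that map each $K_s$ onto itself. Call $S\subseteq K$ \emph{thin} if
\begin{itemize}[leftmargin=2pc]
\item $S\cap K_s$ is finite for every $s$, and
\item there is a finite $Z_0\subseteq Z$ such that all but finitely many of the $s$ with $S\cap K_s\ne\emptyset$ are initial segments of elements of $Z_0$.
\end{itemize}
The thin sets form a $G$-invariant ideal containing all singletons. Let $\mathcal{M}$ be the associated permutation model. Thus a set belongs to $\mathcal{M}$ if and only if its elements do, and it is fixed by the pointwise stabilizer $\fix(S)$ of some thin set $S$. Since $\mathcal{M}$ contains all pure sets, it satisfies (i), (iii) and $|Z|>\lambda$.

For $s\in\pre{k}{\lambda}$ and thin $S$, consider the nonempty set
\[
R_s(S)=\prod_{i<k}\bigl(K_{s\res(i+1)}\setminus S\bigr)\subseteq\pre{k}{K}.
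\]
Let $F_s=R_s(\emptyset)$, and let $\U_s$ consist of those subsets of $\pre{k}{K}$ in $\mathcal{M}$ which contain $R_s(S)$ for some thin $S$. The maps $s\mapsto F_s$ and $s\mapsto\U_s$ are $G$-invariant, so they belong to $\mathcal{M}$. Each $\U_s$ is a proper filter, because $R_s(S)\cap R_s(S')=R_s(S\cup S')$.

The group $\fix(S)$ acts transitively on $R_s(S)$. So a subset of $\pre{k}{K}$ fixed by $\fix(S)$ either contains $R_s(S)$ or is disjoint from it. It follows that $\U_s$ is an ultrafilter in $\mathcal{M}$, and that
\begin{equation}\label{eq:box}
\text{if $H\in\U_s$ is fixed by $\fix(S)$, then $R_s(S)\subseteq H$.}
\end{equation}
For a sequence in $\mathcal{M}$ indexed by an ordinal, a single group $\fix(S)$ fixes all terms. By \eqref{eq:box}, $\U_s$ is then closed under all well-ordered intersections in $\mathcal{M}$. Moreover, $u\mapsto u\res\ell$ maps $R_s(S)$ onto $R_{s\res\ell}(S)$. Hence $(\U_{x\res k})_{k\in\omega}$ is a tower for each $x\in B(\lambda)$.

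\begin{claim}
In $\mathcal{M}$, the following are equivalent for every $x\in B(\lambda)$:
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
\item $x\in Z$;
\item the tower $(\U_{x\res k})_{k\in\omega}$ is well-founded;
\item there is $z\in\pre{\omega}{K}$ with $z\res k\in F_{x\res k}$ for all $k$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
(1) $\Rightarrow$ (2). Let $(H_k)_{k\in\omega}\in\mathcal{M}$ with $H_k\in\U_{x\res k}$, and let $S$ be a thin set such that $\fix(S)$ fixes this sequence. Working outside $\mathcal{M}$, pick $z(i)\in K_{x\res(i+1)}\setminus S$ for each $i$. The range of $z$ is thin because $x\in Z$, so $z\in\mathcal{M}$. By \eqref{eq:box}, $z\res k\in H_k$ for all $k$.

(2) $\Rightarrow$ (3). Apply well-foundedness to the sets $F_{x\res k}\in\U_{x\res k}$.

(3) $\Rightarrow$ (1). Let $S$ be a thin set such that $\fix(S)$ fixes $z$. Every atom outside $S$ is moved by some element of $\fix(S)$, so $z(i)\in S\cap K_{x\res(i+1)}$ for all $i$. If $Z_0$ witnesses that $S$ is thin, then some element of $Z_0$ extends infinitely many initial segments of $x$. Hence $x\in Z_0\subseteq Z$.
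\end{proof}

By the claim, setting $\U_{s,t}=\U_s$, $F_{s,t}=F_s$ and $f=\mathrm{id}$ shows that $Z$ is TC-representable in $\mathcal{M}$. The identity is the map induced by the canonical tree-basis of $B(\lambda)$. Also, $F_s$ is determined by $\U_s$, since the sets $F_s$ are pairwise disjoint. So the additional requirements of \cite{DMR} are met.

Finally, (i)--(iii), with this representation as a witness, only quantify over elements of $\pow^{\lambda+\omega}(K)$. Theorem~\ref{thm:JS}, applied with $\gamma=\lambda+\omega$, transfers them to a model of $\ZF$.
\end{proof}

\begin{remark}
No large cardinal is needed for this example. The ultrafilters $\U_s$ of $\mathcal{M}$ are closed under well-ordered intersections of every length, so they have no completeness number from which a measurable cardinal could be extracted. In particular, the part of \cite[Proposition 7.4.6]{DMR} which produces a measurable cardinal also needs some choice on $K$. We do not know whether $\DC_\lambda$ can be weakened to $\DC$ in \eqref{eq:choice}.
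\end{remark}

\begin{thebibliography}{DMR25}

\bibitem[Cra15]{Cramer}
S.~Cramer, \emph{Inverse limit reflection and the structure of $L(V_{\lambda+1})$}, J. Math. Log. \textbf{15} (2015), 1550001.

\bibitem[Dim18]{Dimonte}
V.~Dimonte, \emph{I0 and rank-into-rank axioms}, Boll. Unione Mat. Ital. \textbf{11} (2018), 315--361.

\bibitem[DIL23]{DIL}
V.~Dimonte, M.~Iannella, and P.~L\"ucke, \emph{Descriptive properties of I2-embeddings}, arXiv:2311.00376.

\bibitem[DMR25]{DMR}
V.~Dimonte and L.~Motto Ros, \emph{Generalized descriptive set theory at singular cardinals of countable cofinality}, arXiv:2511.16188.

\bibitem[DPT24]{DPT}
V.~Dimonte, A.~Poveda, and S.~Thei, \emph{The Baire and perfect set properties at singulars cardinals}, arXiv:2408.05973.

\bibitem[Jec73]{Jech}
T.~Jech, \emph{The axiom of choice}, North-Holland, Amsterdam, 1973.

\bibitem[Kan03]{Kanamori}
A.~Kanamori, \emph{The higher infinite}, second ed., Springer, Berlin, 2003.

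\bibitem[Man70]{Mansfield}
R.~Mansfield, \emph{Perfect subsets of definable sets of real numbers}, Pacific J. Math. \textbf{35} (1970), 451--457.

\bibitem[Mil94]{Miller}
A.~W.~Miller, \emph{Descriptive set theory and forcing: how to prove theorems about Borel sets the hard way}, arXiv:math/9401202.

\bibitem[Shi15]{Shi}
X.~Shi, \emph{Axiom $I_0$ and higher degree theory}, J. Symb. Log. \textbf{80} (2015), 970--1021.

\bibitem[Woo11]{Woodin}
W.~H.~Woodin, \emph{Suitable extender models II: beyond $\omega$-huge}, J. Math. Log. \textbf{11} (2011), 115--436.

\end{thebibliography}

\end{document}
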